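# Every generalized contact structure gives a Lie bialgebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poon and Wade attach to a generalized contact structure a complex Dirac structure $L$ and a complement $L^*$. They prove that $(L,L^*)$ is a Lie bialgebroid exactly when $d\eta$ has type $(1,1)$. We show that this obstruction can always be removed. On every manifold, $L^*$ is a limit of global Dirac complements of $L$ in $C^s_{\rm loc}$ for all $s<1/2$. The exponent is sharp: approximation in $H^{1/2}_{\rm loc}$ already forces the Poon–Wade condition. We also study approximation by strong generalized contact structures with the same $L$. We solve this problem globally when the bivector of the structure vanishes, and locally when it has constant rank. A closed example shows that the local criterion does not suffice globally.

## 1. Introduction

### Setting

Let $\mathbb T=(TM\oplus T^*M)_{\mathbb C}$, with projection $\rho$ to $TM_{\mathbb C}$ and
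$$\langle X+\alpha,Y+\beta\rangle=\tfrac12(\alpha(Y)+\beta(X)),\qquad [X+\alpha,Y+\beta]=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha .$$
On an isotropic subbundle this bracket is the Courant bracket. A Lagrangian subbundle is *Dirac* if its sections are closed under the bracket. Equivalently, the tensor $\langle[u,v],w\rangle$ vanishes on it. Two complementary Dirac structures form a Lie bialgebroid with double $\mathbb T$ [LWX, Theorem 2.6].

We work in any corank $k$, as in [V1]. The case of Poon and Wade [PW] is $k=1$. The data are:

- vector fields $F_1,\dots,F_k$, spanning a distribution $V$;
- an $\mathbb R^k$-valued 1-form $\eta$ with $\eta^a(F_b)=\delta^a_b$, whose kernel we call $\xi$;
- a skew endomorphism $\Phi$ of $TM\oplus T^*M$ that kills all $F_b$ and $\eta^b$ and squares to $-1$ on $\xi\oplus\operatorname{Ann}V$.

For a 1-form $\beta$ write $\Phi\beta=\pi^\sharp\beta-\varphi^*\beta$, where $\pi$ is a bivector and $\varphi\in\operatorname{End}TM$. Let $E$ be the $i$-eigenbundle of $\Phi$, and put
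$$L=V_{\mathbb C}\oplus E,\qquad L^*=\operatorname{span}_{\mathbb C}(\eta^1,\dots,\eta^k)\oplus\bar E .$$
These are complementary Lagrangian subbundles. The data form a *generalized contact structure* if $L$ is Dirac. In that case $V$ is involutive, because $V_{\mathbb C}=L\cap\bar L$. The structure is *strong* if $L^*$ is also Dirac.

### Previous results

The main theorem of Poon and Wade [PW, Theorem 2.7] says that, for $k=1$, the pair $(L,L^*)$ is a Lie bialgebroid if and only if
$$d\eta(\rho e,\rho e')=0\quad\text{for all }e,e'\in E.\tag{PW}$$
They show that this fails for every contact form, and for a structure with $\pi=0$ on a circle bundle over the Kodaira surface.

Vaisman [V2] showed that the normal structures are the strong ones with $\mathcal L_F\eta=0$. Sekiya [S], Gomez–Talvacchia [GT] and Aldi–Grandini [AG] extended the definitions and reformulated strongness. Pal [P] proved a Boothby–Wang theorem, and showed that every principal circle bundle over a generalized complex manifold has a generalized contact structure. The criteria for strongness in these works all concern the given complement $L^*$.

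Ariel, Rubio and Zambon [ARZ] study whether a real Dirac structure has any Dirac complement. They prove local existence in exact Courant algebroids and construct a global obstruction class. They also show that $V\oplus\operatorname{Ann}V$ has no real Dirac complement when $V$ is tangent to the Hopf fibration. To my knowledge, no global existence theorem was known for the Dirac structure of an arbitrary generalized contact structure.

### New results

Every complement of $L$ is the graph of a bundle map $\psi:L^*\to L$, and we use $\psi$ to measure its distance from $L^*$. All objects are smooth, and $M$ need not be compact.

**Theorem A.** *Let $(F,\eta,\Phi)$ be any generalized contact structure on $M$.*

1. *There are Dirac complements $K_\varepsilon=\operatorname{graph}\psi_\varepsilon$ of $L$, for $0<\varepsilon\le1$, such that*
$$\|\psi_\varepsilon\|_{C^s(C)}=O(\varepsilon^{1-2s})$$
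*for every compact $C\subset M$ and $0\le s\le1$. Thus each $(L,K_\varepsilon)$ is a Lie bialgebroid with double $\mathbb T$, and $K_\varepsilon\to L^*$ in $C^s_{\rm loc}$ for all $s<1/2$.*
2. *If a sequence of Dirac complements of $L$ converges to $L^*$ in $H^{1/2}_{\rm loc}$, then $L^*$ is Dirac and (PW) holds. This applies in particular to convergence in $C^s_{\rm loc}$ with $s>1/2$.*
3. *If (PW) fails at an interior point of a closed coordinate ball $B$, there is $c>0$ such that every Dirac complement satisfies $\|\psi\|_{C^0(B)}\|\psi\|_{C^1(B)}\ge c$.*

So the Lie bialgebroid exists without the hypothesis (PW), and the rates in (1) are optimal. In particular, the Maurer–Cartan deformation theory of [LWX], which Poon and Wade could use only for strong structures, applies to every $L$.

Next we ask whether the complement can be kept in Poon–Wade form. Call a $\mathbb C^k$-valued 1-form $\alpha$ *normalized* if $\alpha^a(F_b)=\delta^a_b$. Each real normalized $\alpha$ determines a unique generalized contact structure $(F,\alpha,\Phi_\alpha)$ with the same $L$ (Lemma 2). We call $\alpha$ *strong* if that structure is strong. Consider the following consequence of (PW):
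$$d\eta(\pi^\sharp\beta,X)=0\quad\text{for all }\beta\in T^*M,\ X\in\xi.\tag{R}$$

**Theorem B.** *Let $(F,\eta,\Phi)$ be a generalized contact structure.*

1. *If $\pi=0$, there are strong forms $\eta_\varepsilon$ on $M$ with $\|\eta_\varepsilon-\eta\|_{C^s(C)}=O(\varepsilon^{1-2s})$ for every compact $C$ and $0\le s\le1$.*
2. *For any $\pi$, if $\eta$ is a $C^0_{\rm loc}$-limit of strong forms, then (R) holds.*
3. *Conversely, if (R) holds and $\pi$ has constant rank, the conclusion of (1) holds on a neighbourhood of each point.*
4. *There is a closed 9-dimensional example with $k=1$ in which (R) holds and $\pi$ has constant rank, but no global strong form exists.*

**Corollary C.** *Let $V$ be the tangent bundle of a transversely holomorphic foliation, and suppose that $V$ is trivial. Then every complementary distribution is a $C^s_{\rm loc}$-limit, for all $s<1/2$, of complementary distributions on which the transverse complex structure is an integrable CR structure.*

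For example, every principal circle bundle over a complex manifold has a strong generalized contact structure lifting the complex structure, whatever its Euler class. By (PW), a circle-invariant one exists only if the real Euler class has a representative of type $(1,1)$. The non-strong example over the Kodaira surface in [PW] is likewise a limit of strong structures.

The proof of Theorem A uses the corrugations of Nash and Kuiper [N, K], in the form of Gromov's convex integration [G]. We perform them uniformly at scale $\varepsilon$ along $\xi$ and $\varepsilon^2$ along $V$. The algebraic step is an instance of stretching a Dirac structure along an isotropic subbundle [CFZ]. The exponent $1/2$ is familiar from rough Frobenius theorems as the regularity above which involutivity makes sense [Y]. I do not decide the case of convergence in $C^{1/2}$ itself.

## 2. Complements defined by 1-forms

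A form $\beta\in\operatorname{Ann}V_{\mathbb C}$ decomposes as $\beta=\beta_++\beta_-$, where
$$\beta_\pm=\tfrac12(\beta\mp i\Phi\beta),\qquad\beta_+\in E,\quad\beta_-\in\bar E,\qquad\rho\beta_\pm=\mp\tfrac i2\pi^\sharp\beta.\tag{2.1}$$
For a normalized form $\alpha$ define
$$K(\alpha)=\operatorname{span}(\alpha^1,\dots,\alpha^k)+\{e\in\bar L:\alpha(\rho e)=0\}.$$
Note that $K(\eta)=L^*$. For $w:M\to\mathbb C^k$, write $Fw$ for the matrix with columns $F_1w,\dots,F_kw$.

**Lemma 1.**

1. *$K(\alpha)$ is a Lagrangian complement of $L$.*
2. *It is the graph of a map $\psi$ whose entries are polynomials of degree at most two in $a=\alpha-\eta$, with smooth coefficients and no constant term.*
3. *If $\alpha-\alpha'$ vanishes on $\rho(\bar L)$, then $K(\alpha)=K(\alpha')$.*
4. *If $Fw$ is everywhere invertible and $\alpha=(Fw)^{-1}dw$, then $K(\alpha)$ is Dirac.*

*Proof.* (1) The bundle is clearly isotropic. Its second summand is a complement of $V_{\mathbb C}$ in $\bar L$, so has rank $\dim M-k$. Suppose that $\beta+e\in L$, with $\beta$ in the first summand and $e$ in the second. Pairing with $F_b\in L\cap\bar L$ gives $\beta(F_b)=0$, so $\beta=0$. Then $e\in L\cap\bar L=V_{\mathbb C}$ and $\alpha(e)=0$, so $e=0$. Hence the sum is direct and meets $L$ trivially.

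(2) Each $a^b$ annihilates $V$. For $e\in\bar E$, the element $e-\sum_ca^c(\rho e)F_c$ lies in $K(\alpha)$. Take $e=a^b_-$ and subtract this element from $\alpha^b=\eta^b+a^b_++a^b_-$. We obtain
$$\psi(e)=-\sum_ca^c(\rho e)F_c,\qquad\psi(\eta^b)=a^b_++\sum_ca^c(\rho a^b_-)F_c .$$

(3) The second summands agree. The form $\alpha^b-\alpha'^b$ lies in $\bar L^\perp=\bar L$ and is killed by $\rho$, so it belongs to that common summand.

(4) The first summand is spanned by the $dw^b$, and the second is $\{e\in\bar L:(\rho e)w=0\}$. The latter is closed under the bracket, because $\bar L$ is Dirac and $\rho$ preserves brackets. For a section $e$ of it,
$$[e,dw^b]=d\big((\rho e)w^b\big)=0,\qquad[dw^b,e]=0,\qquad[dw^a,dw^b]=0 .$$
So the tensor $\langle[\cdot,\cdot],\cdot\rangle$ vanishes on a spanning set of sections of $K(\alpha)$. ∎

**Lemma 2.** *Let $\alpha$ be real and normalized, and put $E_\alpha=\{e\in L:\alpha(\rho e)=0\}$.*

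1. *There is a unique generalized contact structure $(F,\alpha,\Phi_\alpha)$ with Dirac structure $L$. Its $i$-eigenbundle is $E_\alpha$ and its complement is $K(\alpha)$.*
2. *For $\beta\in\operatorname{Ann}V$, the vector $\pi_\alpha^\sharp\beta$ is the projection of $\pi^\sharp\beta$ to $\ker\alpha$ along $V$.*
3. *If $\alpha$ is strong, then $E_\alpha$ is closed under the bracket, and $(F,\alpha,\Phi_\alpha)$ satisfies (PW) and (R).*

*Proof.* (1) By Lemma 1,
$$\mathbb T=\big(V_{\mathbb C}\oplus\operatorname{span}\alpha\big)\oplus E_\alpha\oplus\bar E_\alpha .$$
The last two summands are isotropic and orthogonal to the first. Let $\Phi_\alpha$ act on the three summands by $0,i,-i$. It is real and skew. Uniqueness holds because the $i$-eigenbundle must lie in $E_\alpha$ and has the same rank.

(2) For real $\beta$, put $e=\beta_+-\sum_b\alpha^b(\rho\beta_+)F_b\in E_\alpha$. The coefficients $\alpha^b(\rho\beta_+)$ are imaginary by (2.1), so $\beta=e+\bar e$. Hence $\pi_\alpha^\sharp\beta=2i\rho e$, which is the stated projection.

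(3) The bundle $\bar E_\alpha=\bar L\cap K(\alpha)$ is closed under the bracket, and so is its conjugate. If $e,e'$ are both sections of one of these two bundles, then
$$d\alpha(\rho e,\rho e')=-\alpha(\rho[e,e'])=0 .$$
This gives (PW). By (2.1), the image of $\pi_\alpha^\sharp$ lies in both $\rho(E_\alpha)$ and $\rho(\bar E_\alpha)$. These two spaces span $(\ker\alpha)_{\mathbb C}$, so (R) follows. ∎

## 3. Approximation by complex integrable distributions

This section does not involve $\Phi$.

**Proposition 3.** *Let $TM=V\oplus\xi$, where $V$ is involutive with frame $F_1,\dots,F_k$. Let $\eta$ be the normalized form with kernel $\xi$. There are smooth maps $w_\varepsilon:M\to\mathbb C^k$, for $0<\varepsilon\le1$, such that $Fw_\varepsilon$ is everywhere invertible and*
$$a_\varepsilon=(Fw_\varepsilon)^{-1}dw_\varepsilon-\eta$$
*satisfies $\|a_\varepsilon\|_{C^0(C)}=O(\varepsilon)$ and $\|a_\varepsilon\|_{C^1(C)}=O(\varepsilon^{-1})$ for every compact $C$.*

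*Proof.* We consider families indexed by $\varepsilon\in(0,1]$ and usually omit the index. An *admissible operator* is one of the form $\varepsilon X$ with $X\in\Gamma(\xi)$, or $\varepsilon^2Y$ with $Y\in\Gamma(V)$. Here $X$ and $Y$ do not depend on $\varepsilon$.

A family of smooth functions $f$ is *tame* if $D_1\cdots D_rf$ is bounded on compact sets, uniformly in $\varepsilon$, for all $r\ge0$ and all admissible $D_1,\dots,D_r$. Tame families form an algebra. We will use the following sufficient condition:

$(*)$ A family is tame if, for every $r\geq0$, its coordinate derivatives of order $r$ are locally $O(\varepsilon^{-r})$.

A family $\lambda$ of $\mathbb C^k$-valued 1-forms is *tame* if $\lambda(D)$ is tame for each admissible $D$. Let $A_\lambda$ be the matrix with columns $\lambda(\varepsilon^2F_b)$. Call $\lambda$ *good* if it is tame and $|\det A_\lambda|$ is bounded away from zero on compact sets, uniformly in $\varepsilon$. In that case $A_\lambda^{-1}$ is tame, by Cramer's rule.

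It suffices to find $w$ with $dw$ good. Indeed, $a$ then vanishes on $V$, and for $X\in\Gamma(\xi)$,
$$a(X)=\varepsilon\,A_{dw}^{-1}\,dw(\varepsilon X).$$
This is $\varepsilon$ times a tame family. The first derivatives of a tame family are $O(\varepsilon^{-2})$, so both estimates follow.

**Step 1: a good form that need not be exact.** Let $n=\dim M$. Choose a countable, locally finite atlas of foliation charts
$$y=(x,t):U\xrightarrow{\ \cong\ }\mathbb R^{n-k}\times\mathbb R^k,\qquad V=\ker dx .$$
Choose a partition of unity $\kappa_U\in C_c^\infty(U)$, and functions $\tilde\kappa_U\in C_c^\infty(U;[0,1])$ equal to $1$ on $\operatorname{supp}\kappa_U$. In each chart
$$\eta=G(y)\big(dt+\Theta(y)\,dx\big),$$
with smooth real matrices $G$ and $\Theta$, where $G$ is invertible.

Fix $\sigma_0\in C_c^\infty((-1,1)^n)$ with $\sum_{m\in\mathbb Z^n}\sigma_0(y-m)=1$. Fix $\chi_0\in C_c^\infty((-2,2)^n;[0,1])$ equal to $1$ on $[-1,1]^n$.

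Consider an index $j=(U,c,b)$, with $c\in(\mathbb Z/5)^n$ and $1\le b\le k$. The cubes $Q_m=\{|y-\varepsilon m|_\infty<2\varepsilon\}$ with $m\equiv c \pmod 5$ have disjoint closures. Define
$$\sigma_j=\kappa_U\sum_{m\equiv c}\sigma_0(y/\varepsilon-m),\qquad\chi_j=\tilde\kappa_U\sum_{m\equiv c}\chi_0(y/\varepsilon-m),\qquad g_j=\eta(\partial/\partial t^b),$$
and, on each of these cubes $Q_m$,
$$\tau_j=\varepsilon^{-2}\big(t+\Theta(\varepsilon m)x\big)^b .$$
The families $\sigma_j$ and $\chi_j$ are tame by $(*)$, and $\chi_j=1$ on $\operatorname{supp}\sigma_j$. Their supports lie in the compact set $C_j=\operatorname{supp}\tilde\kappa_U$, which is independent of $\varepsilon$. The collection $(C_j)$ is locally finite.

For $Y\in\Gamma(V)$ and $X\in\Gamma(\xi)$ we have on $Q_m$
$$(\varepsilon^2Y)\tau_j=dt^b(Y),\qquad(\varepsilon X)\tau_j=\varepsilon^{-1}\Big(\big(\Theta(\varepsilon m)-\Theta(y)\big)dx(X)\Big)^b .$$
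On $Q_m\cap C_j$ the last expression is $O(1)$, and its coordinate derivatives of positive order are $O(\varepsilon^{-1})$, uniformly in $m$. As in $(*)$, it follows that
$$D_1\cdots D_r\tau_j\ \text{ is uniformly bounded on }\operatorname{supp}\chi_j\quad(r\ge1).\tag{3.1}$$
Therefore the locally finite sum
$$\lambda_0=\sum_j\sigma_j\,g_j\,d\tau_j$$
is tame. Since $g_j$ is the $b$-th column of $G$, the restriction of $\lambda_0$ to $V$ is $\varepsilon^{-2}\eta$. So $A_{\lambda_0}=I$ and $\lambda_0$ is good.

**Step 2: replacing one term by an exact form.** Fix $j$ and drop it from $\sigma,\chi,g,\tau$. We claim:

> If $\lambda$ is good, there is a family $h:M\to\mathbb C^k$ supported in $C_j$ such that $\lambda'=\lambda-\sigma g\,d\tau+dh$ is good.

Write $A=A_\lambda$, and let $\ell$ be the row vector with entries $(\varepsilon^2F_a)\tau$. Then
$$\ell g=\varepsilon^2\,\partial\tau/\partial t^b=1 .$$
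The scalar $z=\sigma\,\ell A^{-1}g$ satisfies $|z|\le B$ for a constant $B$ independent of $\varepsilon$.

The mean of $e^{ir\sin\theta}$ over $\theta\in[0,2\pi]$ is the Bessel function $J_0(r)$. Let $r_*$ be its first positive zero, so that $0<J_0\le1$ on $[0,r_*)$. Choose $r_0\in(0,r_*)$ with $1/J_0(r_0)\ge B+1$. For $0\le r\le r_0$ put
$$\gamma(r,\theta)=\frac{e^{ir\sin\theta}}{J_0(r)},\qquad P(r,\theta)=\int_0^\theta\big(\gamma(r,\theta')-1\big)\,d\theta' .$$
Then $P$ is smooth and $2\pi$-periodic in $\theta$, and $P(0,\theta)=0$. For a constant $N\ge1$ define
$$h=N^{-1}P(r_0\chi,N\tau)\,Ag .$$
This extends smoothly by zero outside $\operatorname{supp}\chi$. For fixed $N$ it is tame, by (3.1) and the chain rule. Hence $\lambda'$ is tame.

On $\operatorname{supp}\chi$, writing $\gamma$ for $\gamma(r_0\chi,N\tau)$, we have
$$dh=(\gamma-1)Ag\,d\tau+N^{-1}\big(r_0\,\partial_rP\;Ag\,d\chi+P\,d(Ag)\big).$$
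Evaluating on the fields $\varepsilon^2F_a$ gives
$$A_{\lambda'}=A(I+u\ell)+O(N^{-1}),\qquad u=(\gamma-1)g-\sigma A^{-1}g .$$
The implied constant and the entries of $A(I+u\ell)$ are bounded independently of both $N$ and $\varepsilon$. Moreover
$$\det(I+u\ell)=1+\ell u=\gamma-z .$$
Where $\sigma\ne0$ we have $\chi=1$, so $|\gamma|\ge B+1$. Where $\sigma=0$ we have $z=0$ and $|\gamma|\ge1$. In both cases $|\gamma-z|\ge1$.

We can therefore choose $N$, independently of $\varepsilon$, so that $|\det A_{\lambda'}|\ge\frac12|\det A|$ on $\operatorname{supp}\chi$. Elsewhere $\lambda'=\lambda$. This proves the claim.

**Step 3: conclusion.** Number the indices $j=1,2,\dots$. Step 2 gives, successively, good forms
$$\lambda_j=\lambda_{j-1}-\sigma_jg_j\,d\tau_j+dh_j .$$
The sum $w=\sum_jh_j$ is locally finite. Near a given compact set, $dw=\lambda_j$ for some $j$ independent of $\varepsilon$. Hence $dw$ is good. ∎

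## 4. Proof of Theorem A

**Part (1).** Take $a_\varepsilon$ from Proposition 3 and put $K_\varepsilon=K(\eta+a_\varepsilon)$. By Lemma 1(1) and (4), this is a Dirac complement of $L$. By Lemma 1(2), on compact sets $\psi_\varepsilon$ is $O(\varepsilon)$ in $C^0$ and $O(\varepsilon^{-1})$ in $C^1$. Interpolation gives the bound $O(\varepsilon^{1-2s})$ in $C^s$.

**Parts (2) and (3).** Work in a coordinate ball $B$ with frames of $L$ and $L^*$. Let $u_1,u_2,u_3$ be members of the frame of $L^*$, and put $T=\langle[u_1,u_2],u_3\rangle$. If the graph of $\psi$ is Dirac, then
$$\big\langle[u_1+\psi u_1,\,u_2+\psi u_2],\,u_3+\psi u_3\big\rangle=0 .$$
The term cubic in $\psi$ vanishes because $L$ is Dirac. The bracket has order one. So $T$ is a fixed finite sum of terms
$$c\,\psi',\qquad c\,\partial\psi',\qquad c\,\psi'\psi'',\qquad c\,\psi'\,\partial\psi'' .$$
Here $\psi',\psi''$ are entries of $\psi$, the operator $\partial$ is a coordinate derivative, and the smooth coefficients $c$ do not depend on $\psi$.

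Let $f$ and $\vartheta$ be test functions in the interior of $B$, with $\vartheta=1$ near $\operatorname{supp}f$. Put $\nu=\|\vartheta\psi\|_{H^{1/2}}$. Multiplication by $fc$ is bounded on $H^{1/2}$, so
$$\Big|\int fc\,\psi'\,\partial\psi''\Big|\le\|fc\,\vartheta\psi'\|_{H^{1/2}}\,\|\partial(\vartheta\psi'')\|_{H^{-1/2}}\le\text{const}\cdot\nu^2 .$$
The other terms are bounded by integration by parts and the Cauchy–Schwarz inequality. Hence
$$\Big|\int fT\Big|\le\text{const}\cdot(\nu+\nu^2),\tag{4.1}$$
with a constant independent of $\psi$.

If a sequence of such $\psi$ tends to $0$ in $H^{1/2}_{\rm loc}$, then (4.1) gives $T=0$. So $L^*$ is Dirac, and (PW) holds by Lemma 2(3). This proves (2).

If (PW) fails inside $B$, we can choose $T$ and $f$ with $\int fT\ne0$. Then (4.1) bounds $\nu$ away from zero. Part (3) follows from
$$\nu^2\le\|\vartheta\psi\|_{L^2}\|\vartheta\psi\|_{H^1}\le\text{const}\cdot\|\psi\|_{C^0(B)}\|\psi\|_{C^1(B)} .\qquad∎$$

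**Remark.** The existence statement holds more generally. Twist the bracket by any real closed 3-form. Let $L$ be a complex Dirac structure with $L\cap\bar L=R_{\mathbb C}$, where $R$ is a trivial real subbundle on which $\rho$ is injective. Then $V=\rho(R)$ is involutive, so Proposition 3 applies. The proofs of Lemma 1(1) and (4) hold with a frame of $R$ in place of the $F_b$. Thus $L$ has a Dirac complement.

## 5. Approximation by strong structures

**Lemma 4.** *Suppose that $\eta+a$ is normalized, $K(\eta+a)$ is Dirac, and $\pi^\sharp a^b=0$ for all $b$. Then the real form*
$$\eta'=\eta+\operatorname{Re}a-\varphi^*\operatorname{Im}a$$
*is strong.*

*Proof.* By (2.1), $a_\pm=\frac12(a\pm i\varphi^*a)$ are 1-forms that vanish on $V$. So $\eta'=\eta+a_++\overline{a_+}$ is normalized. The components of
$$\eta'-(\eta+a)=\overline{a_+}-a_-$$
are 1-forms lying in the isotropic bundle $\bar L$. They therefore vanish on $\rho(\bar L)$. Lemma 1(3) gives $K(\eta')=K(\eta+a)$. ∎

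**Proof of Theorem B(1).** Apply Lemma 4 to the forms $a_\varepsilon$ of Proposition 3, using Lemma 1(4). The estimates carry over because $\eta'-\eta$ depends real-linearly on $a$. ∎

**Proof of Corollary C.** Let $\xi$ be the given complement. Let $\varphi$ be the transverse complex structure on $\xi$, extended by zero on $V$, and put $\Phi=\varphi\oplus(-\varphi^*)$. Then $\pi=0$ and $L=\Delta\oplus\operatorname{Ann}\Delta$, where $\Delta=V_{\mathbb C}\oplus\xi^{1,0}$. The distribution $\Delta$ is involutive because the foliation is transversely holomorphic. So $L$ is Dirac.

Take $\eta_\varepsilon$ from Theorem B(1). By Lemma 2(3), $\rho(E_{\eta_\varepsilon})=\Delta\cap(\ker\eta_\varepsilon)_{\mathbb C}$ is involutive. This is the required CR structure. ∎

For the next two parts, call a local real function $f$ *basic* if $df$ vanishes on $V$, and put $X_f=\pi^\sharp df$. These fields span $S=\operatorname{im}\pi^\sharp\subset\xi$.

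**Lemma 5.** *For basic $f,g$ and $Y\in\Gamma(V)$, the field $[Y,X_f]$ takes values in $V$, and $[X_f,X_g]$ takes values in $V\oplus S$.*

*Proof.* We have $[Y,df]=d(Yf)=0$. So $[Y,(df)_+]=-[Y,(df)_-]$ lies in $L\cap\bar L=V_{\mathbb C}$. Applying $\rho$ and (2.1) proves the first assertion.

The sections $e=[(df)_+,(dg)_+]$ of $L$ and $\bar e$ of $\bar L$ both project to $-\frac14[X_f,X_g]$. So $\beta=e-\bar e$ is a 1-form. It vanishes on $V$, since $V$ is orthogonal to $L+\bar L$. Then $e-\beta_+=\bar e+\beta_-$ lies in $L\cap\bar L=V_{\mathbb C}$. Applying $\rho$ and (2.1) proves the second assertion. ∎

**Proof of Theorem B(2).** Let $\alpha_j\to\eta$ locally uniformly, with each $\alpha_j$ strong. Fix a point $x$, a vector $Y\in\xi_x$, and a basic function $f$ near $x$. Take a foliation chart $N\times\mathbb R^k$ around $x$, with projection $q$ to $N$. By Lemma 5, $X_f$ projects to a vector field $X$ on $N$. Choose a curve $c$ in $N$ with $c(0)=q(x)$ and $c'(0)=dq(Y)$. For small $s,u$ define
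$$\Sigma(s,u,t)=\big(\mathrm{Fl}^X_s(c(u)),\,t\big).$$

For a real normalized $\alpha$, let $A_\alpha$ and $B_\alpha$ be the unique lifts of $\partial_s$ and $\partial_u$ to $\ker\Sigma^*\alpha$. By Lemma 2(2), $d\Sigma(A_\alpha)=\pi^\sharp_\alpha df$. The bracket $[A_\alpha,B_\alpha]$ is tangent to $\mathbb R^k$, and
$$(\Sigma^*\alpha)([A_\alpha,B_\alpha])=-d\alpha\big(\pi_\alpha^\sharp df,\,d\Sigma(B_\alpha)\big).\tag{5.1}$$
By Lemma 2(3), $A_{\alpha_j}$ and $B_{\alpha_j}$ commute.

These fields converge locally uniformly to the smooth fields $A_\eta$ and $B_\eta$. Gronwall's inequality, with the Lipschitz constants of the limit fields, shows that their flows converge locally uniformly for small times. So the flows of $A_\eta$ and $B_\eta$ commute. Equation (5.1) for $\alpha=\eta$ now gives $d\eta(X_f,Y)=0$ at $x$. ∎

**Proof of Theorem B(3).** Condition (R) says that $[\Gamma(S),\Gamma(\xi)]\subset\Gamma(\xi)$. By Lemma 5, $V\oplus S$ is involutive. It follows that $S=(V\oplus S)\cap\xi$ is involutive.

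Let $p:U\to Q$ be the projection of a foliation box of $S$ onto its space of plaques, which we take to be a ball. The distributions $V\oplus S$ and $\xi$ contain $S$ and are preserved by brackets with $\Gamma(S)$. So they descend to complementary distributions $V_0$ and $\xi_0$ on $Q$, and $V_0$ is involutive.

Choose a frame of $V_0$, and let $\eta_0$ be the normalized form with kernel $\xi_0$. Then $\eta=G\,p^*\eta_0$ for a smooth invertible matrix $G$. Apply Proposition 3 on $Q$ to get $w_{0,\varepsilon}$ and $a_{0,\varepsilon}$. For $w_\varepsilon=w_{0,\varepsilon}\circ p$, the matrix $Fw_\varepsilon$ is invertible and
$$(Fw_\varepsilon)^{-1}dw_\varepsilon=\eta+a_\varepsilon,\qquad a_\varepsilon=G\,p^*a_{0,\varepsilon}.$$
The forms $a_\varepsilon$ satisfy the estimates of Proposition 3. They vanish on $S$, so $\pi^\sharp a_\varepsilon=0$ by skew-symmetry of $\pi$. Lemma 1(4) and Lemma 4 finish the proof. ∎

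## 6. Proof of Theorem B(4)

**The example.** Let $H$ be the real Heisenberg group of unitriangular $3\times3$ matrices, and let $\mathcal G=H\times H\times\mathbb R^3$. The three factors have standard left-invariant frames
$$X_1,X_2,F;\qquad U_1,U_2,Z;\qquad Y_1,Y_2,T,$$
whose only nonzero brackets are $[X_1,X_2]=F$ and $[U_1,U_2]=Z$. Denote the dual coframe by $x^1,x^2,\eta$; $u^1,u^2,\zeta$; $y^1,y^2,t$.

Embed $H(\mathbb Z[\sqrt2])$ in $H\times H$ using the two real embeddings of $\mathbb Z[\sqrt2]$. Then $\Lambda=H(\mathbb Z[\sqrt2])\times\mathbb Z^3$ is a cocompact lattice. Put $M=\Lambda\backslash\mathcal G$. Writing $c'$ for the Galois conjugate of $c$, we have
$$\Lambda\cap\exp(\mathbb RF+\mathbb RZ)=\{\exp(cF+c'Z):c\in\mathbb Z[\sqrt2]\}.\tag{6.1}$$
So $M$ is a principal 2-torus bundle over a 7-torus, with fibres tangent to $F$ and $Z$.

The form $\omega=u^1\wedge\zeta+u^2\wedge t$ is closed, and it is nondegenerate on $S=\operatorname{span}(U_1,U_2,Z,T)$. Define $\Phi$ by its $i$-eigenbundle
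$$E=\operatorname{span}(X_j-iY_j,\ x^j-iy^j:\ j=1,2)\ \oplus\ \{A-i\iota_A\omega:A\in S_{\mathbb C}\}.$$
This is the sum of the complex structure $X_j\mapsto Y_j$ and the symplectic structure $\omega|_S$.

Let $\Delta$ be the common kernel of the closed forms $x^j-iy^j$. Then $L=\mathbb CF\oplus E$ is the gauge transform of $\Delta\oplus\operatorname{Ann}\Delta$ by the closed form $-i\omega$. Hence $L$ is Dirac. We have $\operatorname{im}\pi^\sharp=S$ and $d\eta=-x^1\wedge x^2$, so $\pi$ has constant rank and (R) holds.

Suppose that $\alpha$ is a strong form on $M$. For a left-invariant field $A$ put $\tilde A=A-\alpha(A)F$. Since $F$ is central, $[\tilde A,\tilde B]\equiv[A,B]$ modulo $F$. By Lemma 2(2) and (3), $\alpha([\tilde A,\tilde B])=0$ whenever $A$ lies in $S$. Hence
$$[\tilde U_1,\tilde U_2]=\tilde Z,\qquad[\tilde Z,\tilde A]=0\quad\text{for all left-invariant }A.$$
The real part of (PW), applied to $\tilde X_1-i\tilde Y_1$ and $\tilde X_2-i\tilde Y_2$, gives
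$$W:=[\tilde X_1,\tilde X_2]=[\tilde Y_1,\tilde Y_2].$$
The field $W$ is a function times $F$. It commutes with $\tilde Z$ by the Jacobi identity.

**Step 1: $W\not\equiv0$, and every orbit of $\tilde Z$ is dense in its fibre.** Lift all flows to $\mathcal G$. Since $\alpha(A)$ is bounded, the time-$r$ flow of $\tilde A$ sends $g$ to $g\exp(rA+O(|r|)F)$. So for $r>0$ the commutator of the time-$r$ flows of $\tilde A$ and $\tilde B$ sends
$$g\longmapsto g\exp\big(r^2[A,B]+O(r)F\big).\tag{6.2}$$
For $(A,B)=(X_1,X_2)$ and large $r$, this is not the identity. Thus $W\not\equiv0$.

The fields $\tilde U_1,\tilde U_2,\tilde Z$ satisfy the Heisenberg relations. So for $(A,B)=(U_1,U_2)$, the map (6.2) is the time-$r^2$ flow of $\tilde Z$. The time-$s$ flow of $\tilde Z$ therefore sends $g$ to $g\exp(sZ+O(\sqrt s)F)$.

Suppose that $\tilde Z$ had a closed orbit in $M$, of period $s_0>0$. By (6.1), its lift would be displaced in each period by $\exp(cF+s_0Z)$, where $c'=s_0$ and hence $c\ne0$. The displacement along $F$ would grow linearly in time, contradicting the bound $O(\sqrt s)$.

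So on each torus fibre, $\tilde Z$ has neither zeros nor closed orbits. By Denjoy's theorem [D, Sc], every orbit of such a smooth vector field on a 2-torus is dense.

**Step 2: there is a smooth $h>0$ such that $F'=hF$ commutes with every $\tilde A$.** For a fibre $\Sigma$, let $\mathfrak c_\Sigma$ be the space of smooth fields $hF$ on $\Sigma$ that commute with $\tilde Z$. The zero set of such a field is $\tilde Z$-invariant, so a nonzero element vanishes nowhere. The ratio of two nonzero elements is $\tilde Z$-invariant, hence constant. Thus $\dim\mathfrak c_\Sigma\le1$.

The flows of the fields $\tilde A$ preserve $\tilde Z$ and the oriented line field $\mathbb RF$. Together they permute the fibres transitively. Since $W\not\equiv0$, it follows that $\dim\mathfrak c_\Sigma=1$ for every $\Sigma$.

On each fibre choose the unique $F'=hF\in\mathfrak c_\Sigma$, with $h>0$, for which the density taking the value $1$ on $(F',\tilde Z)$ has total mass $1$. All the flows preserve this choice. Composing the flows of $\tilde X_1,\tilde X_2,\tilde U_1,\tilde U_2,\tilde Y_1,\tilde Y_2,\tilde T$ gives smooth local trivializations of the torus bundle in which $F'$ does not depend on the base point. So $F'$ is smooth and commutes with every $\tilde A$.

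**Step 3: a contradiction.** Put $\alpha'=\alpha/h$. Then $\alpha'(F')=1$, $\alpha'(\tilde A)=0$ and $[F',\tilde A]=0$. Hence $\iota_Fd\alpha'=0$, and therefore
$$d\alpha'(X_1,X_2)=d\alpha'(\tilde X_1,\tilde X_2)=-\alpha'(W)=d\alpha'(\tilde Y_1,\tilde Y_2)=d\alpha'(Y_1,Y_2).$$
Left-invariant fields preserve the Haar measure of $M$, so
$$\int_Md\alpha'(A,B)=-\int_M\alpha'([A,B]).$$
Thus $d\alpha'(X_1,X_2)$ integrates to $-\int_M1/h<0$, while $d\alpha'(Y_1,Y_2)$ integrates to $0$. This contradiction shows that no strong form exists. ∎

## References

[AG] M. Aldi, D. Grandini, *Generalized contact geometry and T-duality*, arXiv:1312.7471.

[ARZ] T. Ariel, R. Rubio, M. Zambon, *On the Dirac complement problem*, arXiv:2607.15428.

[CFZ] I. Calvo, F. Falceto, M. Zambon, *Deformation of Dirac structures along isotropic subbundles*, Rep. Math. Phys. 65 (2010).

[D] A. Denjoy, *Sur les courbes définies par les équations différentielles à la surface du tore*, J. Math. Pures Appl. 11 (1932).

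[G] M. Gromov, *Partial Differential Relations*, Springer, 1986, §2.4.

[GT] R. Gomez, J. Talvacchia, *On products of generalized geometries*, arXiv:1311.0381.

[K] N. Kuiper, *On $C^1$-isometric imbeddings I, II*, Indag. Math. 17 (1955).

[LWX] Z.-J. Liu, A. Weinstein, P. Xu, *Manin triples for Lie bialgebroids*, J. Differential Geom. 45 (1997); arXiv:dg-ga/9508013.

[N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954).

[P] D. Pal, *A Boothby–Wang construction in generalized contact geometry*, arXiv:2602.22385.

[PW] Y. S. Poon, A. Wade, *Generalized contact structures*, J. London Math. Soc. 83 (2011); arXiv:0912.5314.

[S] K. Sekiya, *Generalized almost contact structures and generalized Sasakian structures*, arXiv:1212.6064.

[Sc] A. J. Schwartz, *A generalization of a Poincaré–Bendixson theorem to closed two-dimensional manifolds*, Amer. J. Math. 85 (1963).

[V1] I. Vaisman, *Dirac structures and generalized complex structures on $TM\times\mathbb R^h$*, Adv. Geom. 7 (2007).

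[V2] I. Vaisman, *From generalized Kähler to generalized Sasakian structures*, arXiv:1004.0800.

[Y] L. Yao, *On rough Frobenius-type theorems and their Hölder estimates*, arXiv:2210.09143.
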